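\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theorembodyfont{\normalfont}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\vep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\hS}{\hat\Sigma_E}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{Quasianalyticity and the Integrability\\ of the $n$--Centre Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
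At high energies the spatial $n$-centre problem with centres in general
position is known to have Gevrey integrals of motion, but, for $n\ge4$, no two
independent real-analytic ones.

We show that at these energies it has no non-constant analytic, quasianalytic
or meromorphic integral at all, unless all centres lie on one line. If no
three centres are collinear, it is integrable in every non-quasianalytic
Denjoy--Carleman class. For attracting centres spanning a plane, nonexistence
holds for all but finitely many energies $E\ge0$. Finally, smooth integrability
can fail at positive energy even if all centres attract.
\end{abstract}

\section{Introduction}

A Hamiltonian flow can have positive topological entropy and still be smoothly
integrable \cite{BT}. Knauf and Taimanov \cite{KT} found this phenomenon in the
$n$--centre problem, whose integrability thus depends on the regularity asked
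of the integrals. Here we determine the exact borderline.

Let $s_1,\ldots,s_n\in\bR^3$ be distinct points, $Z_k\in\bR\setminus\{0\}$ and
$\hat M:=\bR^3\setminus\{s_1,\ldots,s_n\}$. We consider
\[H:T^*\hat M\to\bR,\qquad H(p,q)=\tfrac12|p|^2+V(q),\qquad
V(q)=-\sum_{k=1}^n\frac{Z_k}{|q-s_k|}.\]
The flow on an energy surface is called {\em integrable} in a class of functions
if that class contains two integrals which are in involution and whose
differentials are independent almost everywhere on the surface.

The earlier results are as follows.
\begin{itemize}
\item
If all centres lie on a line, the angular momentum about that line is an
analytic integral. For $n\le2$ the problem is analytically integrable.
\item
The {\em planar} problem with $n\ge3$ attracting centres ($Z_k>0$) has no
non-constant analytic integral on any surface of energy $E>0$ (Bolotin
\cite{Bo1}). It has a Gevrey integral on each of them \cite{KT}.
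\item
In space, $n\ge3$ attracting centres produce positive entropy for all $E\ge0$
(Bolotin and Negrini \cite{BN}). If no three centres are collinear, the bounded
orbits of large energy form a hyperbolic set of measure zero, whatever the
signs of the $Z_k$ (Knauf \cite{Kn}).
\item
If no three centres are collinear and $E$ is large, the spatial problem is
integrable in every Gevrey class $g>1$ (\cite{KT}, Thm.~1). If in addition the
centres span $\bR^3$, it has no {\em pair} of independent analytic integrals
(\cite{KT}, Thm.~2). This does not exclude a single analytic integral, and it
does not cover coplanar centres, in particular $n=3$.
\item
Shibayama \cite{Sh} proved non-integrability of the spatial problem by
Morales--Ramis theory. That method concerns complete families of integrals
which extend to the complex domain. The note \cite{SS} also deals with analytic
integrals of the spatial problem; we have not been able to consult it.
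\end{itemize}

We prove the following.
{\sl
\begin{itemize}
\item
If no three centres are collinear and $E$ is large, the problem is integrable,
and even has four independent integrals, in every non-quasianalytic
Denjoy--Carleman class ({\bf Thm.~\ref{thm:ex}}).
\item
If the centres are not all on one line and $E$ is large, every quasianalytic or
meromorphic integral on the energy surface is constant
({\bf Thm.~\ref{thm:non}}).
\item
For attracting centres whose affine span is a plane, the same holds for all
$E\ge0$ outside a finite set ({\bf Thm.~\ref{thm:plane}}).
\item
For every $E>0$ there are attracting centres in general position for which the
flow of energy $E$ is not $C^\infty$--integrable ({\bf Thm.~\ref{thm:low}}).
\end{itemize}}

The first two results show that the borderline is quasianalyticity. The
condition on the centres in Thm.~\ref{thm:non} is necessary. Neither of these
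two results holds for all $E>0$, by Thm.~\ref{thm:low} and Remark~\ref{rem:rep}.
For attracting centres not on a line we expect that there is no analytic
integral at any $E\ge0$. We do not prove this: the finitely many energies
excluded in Thm.~\ref{thm:plane} remain open, and so do low energies for
centres spanning $\bR^3$.

The use of hyperbolic sets to exclude analytic integrals is classical, see
\cite{Mo2}, and \cite{Cr} for higher dimensions. The argument of \cite{KT} shows
that the bounded orbits do not fit into a proper analytic subset. For coplanar
centres they do fit into one, namely the planar subsystem. We show instead that
an integral would make part of the hyperbolic splitting smooth, and we compute
an obstruction to this. It is an analogue of the Anosov cocycle \cite{HK}, and
its leading term is the Ma--Trudinger--Wang curvature \cite{MTW} of the
logarithmic generating function of Rutherford scattering. The integrals of
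Thm.~\ref{thm:ex} are built from flat functions, as in \cite{BT,KT}, but
without estimates near the bounded orbits.

\section{Known Results on the Flow}\label{sec:known}

Adding a copy of $\bR\times S^2$ to $T^*\hat M$ for each attracting centre gives
a symplectic manifold $P$ on which $H$ generates a complete real-analytic flow
$\Phi^t$ (\cite{Kn}, Thm.~5.1, and \cite{KT}, Prop.~1). We write
\[\Sigma_E:=H^{-1}(E)\subset P,\qquad \hS:=\Sigma_E\cap T^*\hat M .\]
If $E$ is large, or if $E\ge0$ and all $Z_k>0$, then $\hS$ is a connected
analytic manifold. {\em Meromorphic} means locally a quotient of real-analytic
functions.

In Thms.~\ref{thm:non} and \ref{thm:plane} the integrals need only be defined on
$\hS$. All Poincar\'e surfaces will lie away from the centres. Orbit segments
containing a collision are nowhere dense, so a smooth or meromorphic integral on
$\hS$ is invariant under all transition maps between such surfaces.

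Let $P_+:=\{H>0\}$, and let $P_{\rm sc}\subset P_+$ consist of the states with
$|q(t)|\to\infty$ as $t\to\pm\infty$. By the virial identity
\begin{equation}\label{vir}
\frac{d}{dt}\,q\cdot p=2(E-V)-q\cdot\nabla V,
\end{equation}
$|q(t)|^2$ is uniformly convex outside a large ball, locally uniformly in $E>0$.
Hence $P_{\rm sc}$ is open, and the escape to infinity is uniform on its compact
subsets.

If no three centres are collinear, there is a threshold $E_{\rm th}$ such that
$\Sigma_E\setminus P_{\rm sc}$ has Liouville measure zero for all $E>E_{\rm th}$
(\cite{Kn}, Thm.~12.8; the orbits bounded in only one time direction always form
a null set).

\section{Analyticity Properties of the Poincar\'e Map}\label{sec:map}

Assume that the centres are not all on one line. Number them so that
$s_1,s_2,s_3$ span a triangle of minimal positive area. Then no other centre
lies on its sides. We set $\vep:=1/(2E)$ and rescale the momenta, so that the
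energy surface becomes $\frac12|p|^2+\vep V=\frac12$. The constants $c,C>0$ and
the error terms below refer to $\vep\to0$ and are uniform in all other data.

Our symbols are the six pairs $a=(k,l)$ with $k\ne l$ in $\{1,2,3\}$. The two
symbols $(l,m)$ are the {\em successors} of $(k,l)$. On the plane which bisects
$[s_k,s_l]$ perpendicularly we use Euclidean coordinates $x\in\bR^2$ centred at
the midpoint. The distance from $x$ to either centre is
\[r_a(x)=\sqrt{d_a^2+x\cdot x},\qquad d_a:=\tfrac12|s_k-s_l| .\]
The Poincar\'e surface $\cH_a$ consists of the states crossing this plane near
$x=0$ towards $s_l$. It has canonical coordinates $(x,p)\in\bR^2\times\bR^2$.

Expansions of the following kind are known, see \cite{BM,Bo2} and the $C^1$
estimates of \cite{Kn}. We include a proof because we need convergence in a
complex domain.

\begin{proposition}\label{prop:gen}
There is $\delta>0$ such that for small $\vep$ the following holds. For
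$a=(k,l)$ and $a'=(l,m)$, any two points $x,x'$ with $|x|,|x'|<\delta$ are joined
by an orbit segment from $(x,p)\in\cH_a$ to $(x',p')\in\cH_{a'}$ with
\begin{equation}\label{gen}
p=-\pa_1S,\quad p'=\pa_2S,\qquad S(x,x')=r_a(x)+r_{a'}(x')+\vep h^\vep(x,x').
\end{equation}
The functions $h^\vep$ are holomorphic for complex $|x|,|x'|<\delta$ and
converge uniformly to
\[h(x,x')=Z_l\log\big(1+\theta(x)\cdot\theta'(x')\big)+g_a^-(x)+g_{a'}^+(x').\]
Here $\theta(x),\theta'(x')$ are the unit vectors from $s_l$ to the two points,
and $g_a^\pm$ depends only on the symbol $a$.
\end{proposition}

\pf Let $s_l=0$, $Z:=Z_l$ and $V=-Z/|q|+V_0$. The Hopf map $\pi:\bC^2\to\bR^3$
satisfies $|\pi(u)|=|u|^2$ and
\begin{equation}\label{hopf}
2|\langle u,v\rangle|^2=|u|^2|v|^2+\pi(u)\cdot\pi(v),
\end{equation}
the Hermitian product being antilinear in $u$. Put
$\Psi(u):=-|u|^2V_0(\pi(u))$. By the Kustaanheimo--Stiefel regularization
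(\cite{Kn}, Sect.~3), the orbits are, up to a time change, the projections of
the solutions of $\ddot u=u+\vep\nabla\Psi(u)$ with
\begin{equation}\label{constr}
\tfrac12|\dot u|^2-\tfrac12|u|^2-\vep\Psi(u)=\vep Z,\qquad
{\rm Im}\langle u,\dot u\rangle=0 .
\end{equation}
Moreover $p\cdot dq=2\,{\rm Re}\langle\dot u,du\rangle$.

Let $v(x),v'(x')$ be analytic lifts of the two points. Take $\alpha,\beta$ near
the circles through $v(0),v'(0)$, and define $T$ by $e^{-T}=\vep\kappa$, with
$\kappa$ in a compact subset of $(0,\infty)$. We solve
\[u(t)=\alpha e^{-t}+\beta e^{t-T}
-\frac\vep2\int_0^Te^{-|t-t'|}\nabla\Psi(u(t'))\,dt'\qquad(0\le t\le T).\]
Near the segments $[0,\alpha]$ and $[0,\beta]$ the function $\Psi$ is analytic,
and $\nabla\Psi(0)=0$. So in the norm $\sup_t|u(t)|/(e^{-t}+e^{t-T})$ the integral
term has size and Lipschitz constant $\cO(\vep T)=o(1)$. The fixed point solves
the differential equation, with $u(0)=\alpha+o(1)$ and $u(T)=\beta+o(1)$. Setting
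$\Theta(\alpha):=\int_0^\infty\Psi(e^{-t}\alpha)\,dt$, we get
\begin{align*}
\dot u(0)+u(0)&=2\beta e^{-T}-\vep\int_0^Te^{-t}\nabla\Psi(u)\,dt
=\vep\big(2\kappa\beta-\nabla\Theta(\alpha)+o(1)\big),\\
\dot u(T)-u(T)&=-\vep\big(2\kappa\alpha-\nabla\Theta(\beta)+o(1)\big).
\end{align*}
As $\Theta$ is circle invariant,
$\langle\alpha,\nabla\Theta(\alpha)\rangle=\Psi(\alpha)$. Thus (\ref{constr}),
evaluated at $t=0$ and divided by $\vep$, reads
$2\kappa\langle\alpha,\beta\rangle=-Z+o(1)$. These estimates persist, with
holomorphic dependence, if $\kappa$ and the real coordinates of $\alpha,\beta$
vary in small complex neighbourhoods. One then integrates along the straight
segment $[0,T]$.

We add the conditions $u(0)=v(x)$ and $u(T)=e^{i\phi}v'(x')$. The limiting
system for $(\alpha,\beta,\kappa,\phi)$ is
\[\alpha=v,\qquad\beta=e^{i\phi}v',\qquad 2\kappa e^{i\phi}\langle v,v'\rangle=-Z .\]
It has a nondegenerate solution, since $\theta'\ne-\theta$ and so
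$\langle v,v'\rangle\ne0$ by (\ref{hopf}). The implicit function theorem gives
solutions for small $\vep$ which are holomorphic in $(x,x')$ and converge
uniformly. For them $2\kappa\beta=-Zv'/\langle v,v'\rangle+o(1)$, whence
\begin{multline*}
p'\cdot dx'-p\cdot dx\\
=d\Big(|v|^2+|v'|^2+\vep\big(Z\log|\langle v,v'\rangle|^2
+2\Theta(v)+2\Theta(v')\big)\Big)+o(\vep).
\end{multline*}
The left side is the differential of the action of the segment, so it is
closed. Integration and (\ref{hopf}) give (\ref{gen}). \qed

Write $d:=d_a$ and $Z:=Z_l$. Let $\theta'_\perp\in\bR^2$ be the component of
$\theta'$ orthogonal to $\theta(0)$, and let
$w(x'):=\theta'_\perp/(1+\theta(0)\cdot\theta')$ be the stereographic projection
of $\theta'$. From
$\theta(x)=(1-\frac{x\cdot x}{2d^2})\theta(0)+x/d+\cO(|x|^3)$ we obtain
\begin{align}
\pa_1h(0,x')&=\frac Zd\,w+\nabla g_a^-(0),\label{h1}\\
\pa_1^2h(0,x')&=\frac Z{d^2}\Big(\frac{w\cdot w-1}2\,{\rm Id}-w\otimes w\Big)
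+\nabla^2g_a^-(0).\label{h2}
\end{align}
By (\ref{h1}), $\pa_1\pa_2h$ is invertible for small $\delta$, and the two
successors of $a$ give disjoint ranges of $\pa_1h$. The same holds with $x$ and
$x'$ exchanged. So (\ref{gen}) defines an analytic symplectic diffeomorphism
$\cP$ between open subsets of $\bigcup_a\cH_a$.

\medskip\noindent{\bf The hyperbolic set.}
Let $(a_i)_{i\in\bZ}$ be a sequence in which each symbol is a successor of the
previous one. We replace the index $a_i$ by $i$. Orbits of $\cP$ with this
itinerary are the solutions of
\[2\nabla r_i(x_i)=-\vep\big(\pa_2h^\vep_{i-1}(x_{i-1},x_i)
+\pa_1h^\vep_i(x_i,x_{i+1})\big).\]
This is an anti-integrable limit \cite{BTr}. As $\nabla r_i(0)=0$ and
$\nabla^2r_i(0)={\rm Id}/d_i$, the contraction principle in $\ell^\infty$ gives a
unique solution, and $x_i=\cO(\vep)$. The linearized equation is diagonally
dominant. So the solutions form a hyperbolic Cantor set $\Lambda$, on which $\cP$
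is conjugate to the shift on these sequences. In particular $\Lambda$ has a
dense orbit and dense periodic points.

Apply the same contraction to the indices $j<i$, with $x_i$ replaced by an
arbitrary complex $x$, $|x|<\delta$ (we decrease $\delta$ when necessary). This
gives the local unstable manifold
\[W_i=\{p=U_i(x)\},\qquad U_i=\nabla r_i+\vep k_i,\]
with $k_i$ holomorphic and uniformly bounded. It depends only on
$(a_j)_{j\le i}$ and contains the Cantor set $K_i$ of points of $\Lambda$ with
this past. The local stable manifolds are likewise graphs
$p=-\nabla r_i+\cO(\vep)$. We denote the tangent planes by $E^u$ and $E^s$.

The map $\cP^{-1}:W_{i+1}\to W_i$ is given by a holomorphic function
$x=\psi_i(x')=\cO(\vep)$, where
\begin{equation}\label{psi}
U_i(x)+\pa_1S_i(x,x')=0 .
\end{equation}
Thus
\begin{equation}\label{Dpsi}
D\psi_i=-J_i^{-1}\pa_2\pa_1S_i,\qquad
J_i:=DU_i+\pa_1^2S_i=\frac2{d_i}{\rm Id}+\cO(\vep),
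\end{equation}
and $B_i:=D\psi_i(x_{i+1})$ satisfies $c\vep|v|\le|B_iv|\le C\vep|v|$.

We linearize the maps $\psi_i$ in the usual way (compare \cite{GK}), setting
\[\varphi_i(x):=\lim_{j\to\infty}(B_{i-j}\cdots B_{i-1})^{-1}
\big(\psi_{i-j}\circ\cdots\circ\psi_{i-1}(x)-x_{i-j}\big).\]
Consecutive terms differ by at most $(c\vep)^{-j-1}(C\vep)^{2j+1}|x-x_i|^2$. So
$\varphi_i$ is a holomorphic chart on a ball of fixed size, and
\begin{equation}\label{lin}
\varphi_i(x)=x-x_i+\cO(|x-x_i|^2),\qquad\varphi_i\circ\psi_i=B_i\,\varphi_{i+1}.
\end{equation}

\section{Denjoy--Carleman Integrals of Motion}

\begin{definition}
Let $M=(M_k)_{k\ge0}$ be a nondecreasing, logarithmically convex sequence with
$M_0=1$. A smooth function $f$ on an analytic manifold is of {\em class $C^M$} if
for every compact subset $K$ of an analytic chart there are $A,C$ with
\[\max_K|\pa^\alpha f|\le A\,C^{|\alpha|}\,|\alpha|!\,M_{|\alpha|}
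\qquad\mbox{for all }\alpha .\]
The class is {\em quasianalytic} if $\sum_{k\ge1}M_{k-1}/(kM_k)=\infty$.
\end{definition}
A function is {\em flat} at a point if its Taylor series there is zero. By the
Denjoy--Carleman theorem (\cite{Ho}, Sect.~1.3), a function of a quasianalytic
class on a connected manifold vanishes if it is flat at one point.

\begin{example}
$M_k=1$ gives the analytic functions, and $M_k=(k!)^{g-1}$ gives Gevrey class $g$.
The class with $M_k=(\log(k+e))^{\beta k}$, $\beta>0$, lies in all Gevrey classes
$g>1$. It is quasianalytic exactly for $\beta\le1$.
\end{example}

\begin{theorem}\label{thm:ex}
Let $C^M$ be non-quasianalytic and $E>0$. For every configuration of centres
there are integrals $f_1,\ldots,f_4\in C^M(P_+)$ with $\{f_1,f_2\}=0$, such that
$dH,df_1,\ldots,df_4$ are independent almost everywhere on $P_{\rm sc}$ and
almost everywhere on $P_{\rm sc}\cap\Sigma_E$.

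In particular, if no three centres are collinear and $E>E_{\rm th}$, the flow on
$\Sigma_E$ is integrable in the class $C^M$.
\end{theorem}

\pf {\bf 1)} Choose $c_k\nearrow\infty$ such that the numbers
$a_k:=c_kM_{k-1}/(kM_k)$ are still summable, and put $a_0:=1$. Let $\chi$ be the
convolution of the uniform probability densities on the intervals $[0,a_k]$,
$k\ge0$. Then $\chi(t)=0$ for $t\le0$ and $|\chi^{(k)}|\le2^k/(a_1\cdots a_k)$, see
\cite{Ho}, Sect.~1.3. So for every $\eta>0$
\[|\chi^{(k)}|\le A_\eta\,\eta^k\,k!\,M_k .\]
On $(0,1)$ the derivative $\chi'$ is the convolution of the factors with $k\ge1$.
Hence $\chi$ and $\chi'$ are positive on some interval $(0,t_0)$.

Let $b,\rho$ be analytic and $k=|\alpha|$. On a compact set the Fa\`a di Bruno
formula and logarithmic convexity give
\[|\pa^\alpha(b\cdot\chi\circ\rho)|\le C^{k+1}k!\max_{j\le k}
\frac{\sup|\chi^{(j)}|}{j!}\le A_\eta C^{k+1}k!\,(1+\eta^kM_k).\]
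Take $\eta=1/C$. Non-quasianalyticity implies $M_k^{1/k}\to\infty$, so the
seminorms
\begin{equation}\label{semi}
\|f\|_K:=\sup_\alpha\max_K\frac{|\pa^\alpha f|}{|\alpha|!\,M_{|\alpha|}}
\end{equation}
are finite for every $f$ which is locally of the form $b\cdot\chi\circ\rho$.

{\bf 2)} By Sect.~\ref{sec:known} the flow acts freely and properly on
$P_{\rm sc}$. So the orbit space $X$ is a five-dimensional analytic manifold.
By uniform escape, the preimage of a compact subset of $X$ is closed in $P_+$.
The symplectic flow box theorem provides analytic local coordinates
$\zeta=(H,x_1,y_1,x_2,y_2)$ on $X$ in which $(x_1,y_1)$ and $(x_2,y_2)$ are
commuting canonical pairs.

Cover $X$ by countably many relatively compact coordinate balls, and remove
from each the closures of its predecessors. Consider the sum of the volumes on
$X$ and on $\{H=E\}\subset X$. Coordinate spheres are null sets for this
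measure. By Vitali's covering theorem for Radon measures (\cite{Ma}, Thm.~2.8)
there are disjoint closed coordinate balls $|\zeta-\zeta_j|\le\varrho_j$, with
$\varrho_j^2<t_0$, whose interiors have full measure.

Translate the coordinates of the $j$-th ball so that $x=y=0$ at $\zeta_j$, and put
\[(f_{j1},\ldots,f_{j4}):=\chi\big(\varrho_j^2-|\zeta-\zeta_j|^2\big)\cdot
(1,\ x_1^2+y_1^2,\ x_1,\ x_2).\]
We lift these functions and extend them by zero to $P_+$. They are integrals
with finite seminorms (\ref{semi}). The first two depend only on $H$,
$x_1^2+y_1^2$ and $x_2^2+y_2^2$, so they commute. In the open ball all four are
independent of each other and of $H$ wherever $y_1y_2\ne0$.

Cover $P_+$ by the interiors of compact sets $K_1,K_2,\ldots$ lying in charts.
Choose $\epsilon_j>0$ with $\epsilon_j\|f_{jk}\|_{K_i}\le2^{-j}$ for $i\le j$ and
all $k$. Then $f_k:=\sum_j\epsilon_jf_{jk}$ converges in every
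$\|\cdot\|_{K_i}$, and so belongs to $C^M$. Terms with different $j$ have
disjoint supports, so involution and independence carry over to the sums. \qed

\section{Nonexistence of Quasianalytic Integrals of Motion}\label{sec:non}

We return to the set $\Lambda$ of Sect.~\ref{sec:map}. The main step is the
following obstruction.

\begin{proposition}\label{prop:key}
For small $\vep$ there is no periodic point $z\in\Lambda$ with both of the
following properties.
\begin{enumerate}
\item Near $z$, its unstable Cantor set $K_0$ lies in a smooth curve
${\cal C}\subset W_0$.
\item Near $z$, the hyperplanes $E^s_y\oplus T_y{\cal C}$, $y\in K_0$, extend to
a smooth field of hyperplanes along ${\cal C}$.
\end{enumerate}
The same holds with stable and unstable directions exchanged.
\end{proposition}

\pf The form of (\ref{gen}) is symmetric under time reversal, so it suffices to
prove the first statement. Suppose that $z$ exists. The objects of
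Sect.~\ref{sec:map} attached to its orbit are periodic in $i$.

{\bf 1)} {\em The Cantor sets are straight in the charts $\varphi_i$.}
By periodicity and invariance, each $\varphi_i(K_i)$ lies near $0$ in a smooth
curve. Its tangent line $L_i$ at $0$ is the limit of secants of
$\varphi_i(K_i)$, so $B_iL_{i+1}=L_i$. For $\zeta\in\varphi_i(K_i)$ the point
$B_{i-j}\cdots B_{i-1}\zeta\in\varphi_{i-j}(K_{i-j})$ has norm at most
$(C\vep)^j$. Its distance from $L_{i-j}$ is therefore at most $C'(C\vep)^{2j}$,
with $C'$ independent of $j$. Thus
\[{\rm dist}(\zeta,L_i)\le C'(c\vep)^{-j}(C\vep)^{2j}\to0\qquad(j\to\infty),\]
and $\varphi_i(K_i)\subset L_i$.

Choose periodic orthonormal bases $e_i,\nu_i$ with $e_i\in L_i$. Then
\[B_ie_{i+1}=\alpha_ie_i,\qquad B_i^T\nu_i=\beta_i\nu_{i+1},\qquad
c\vep\le|\alpha_i|,|\beta_i|\le C\vep .\]
We parametrize $K_i$ by the bounded variable $\tau$ defined by
$\varphi_i(x)=\vep\tau e_i$. Then $\cP^{-1}:K_{i+1}\to K_i$ becomes
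$\tau\mapsto\alpha_i\tau$.

{\bf 2)} {\em A functional equation.}
In the coordinates $x$ and $\tilde p:=p-U_i(x)$, the stable plane at a point of
$K_i$ is a graph $\delta x=-\Gamma\,\delta\tilde p$ with $\Gamma=\cO(1)$. Let
primes refer to the image under $\cP$. Differentiating (\ref{gen}) and using
(\ref{Dpsi}), we find
\[\delta x=-J_i^{-1}\delta\tilde p+D\psi_i\,\delta x',\qquad
\delta\tilde p\,'=D\psi_i^T\,\delta\tilde p .\]
Hence
\begin{equation}\label{Gamma}
\Gamma=J_i^{-1}+D\psi_i\,\Gamma'\,D\psi_i^T=J_i^{-1}+\cO(\vep^2).
\end{equation}
This holds on all of $K_i$ if $S_i$, $\psi_i$ and $J_i$ are formed with the
successor of $a_i$ that the point follows.

Put $\vartheta:=D\varphi_i(x)^T\nu_i$ and
\[\sigma_i(\tau):=\vep^{-1}\big(\vartheta\cdot\Gamma\vartheta-d_i/2\big).\]
For the successor $a_{i+1}$ of the periodic orbit, (\ref{lin}) gives
$D\psi_i^T\vartheta=\beta_i\vartheta'$. So (\ref{Gamma}) yields
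\begin{equation}\label{fe}
\sigma_i(\alpha_i\tau)=b_i(\alpha_i\tau)+\beta_i^2\,\sigma_{i+1}(\tau)
\qquad(\tau\in K_{i+1}),
\end{equation}
where
\[b_i(\tau):=\vep^{-1}\big(\vartheta\cdot J_i^{-1}\vartheta-d_i/2
+\beta_i^2d_{i+1}/2\big).\]
Here the right side is evaluated at $x=\varphi_i^{-1}(\vep\tau e_i)$ and
$x'=\varphi_{i+1}^{-1}(\vep\tau e_{i+1}/\alpha_i)$. Thus $b_i$ is holomorphic on a
disc $|\tau|<c$.

{\bf 3)} {\em The leading term.}
Let $a_i=(k,l)$, $Z^{(i)}:=Z_l$ and $d:=d_i$. Consider a solution $(x,x')$ of
(\ref{psi}), for either successor of $a_i$, with $\varphi_i(x)=\vep\tau e_i$ and
$\tau$ bounded. Then $x=x_i+\vep\tau e_i+\cO(\vep^2)$. We subtract from (\ref{psi})
the same equation for the periodic orbit. By (\ref{h1}) this gives
\begin{equation}\label{w}
w(x')=w(x_{i+1})-\frac{2\tau}{Z^{(i)}}\,e_i+o(1).
\end{equation}
By (\ref{h2}),
\[J_i=\frac2d\,{\rm Id}+\vep\Big(C_i+\frac{Z^{(i)}}{d^2}
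\big(\tfrac12(w\cdot w)\,{\rm Id}-w\otimes w\big)\Big)+o(\vep),\]
and by (\ref{lin}), $\vartheta=\nu_i+\vep\tau v_i+\cO(\vep^2)$. The matrix $C_i$ and
the vector $v_i$ are bounded and independent of $\tau$ and of the successor. By
(\ref{w}), $w\cdot\nu_i$ is constant up to $o(1)$. Inverting $J_i$, we obtain
\begin{equation}\label{Q}
\vep^{-1}\big(\vartheta\cdot J_i^{-1}\vartheta-d/2\big)=Q_i(\tau)+o(1),\qquad
Q_i(\tau)=Q_{i0}+Q_{i1}\tau-\frac{\tau^2}{2Z^{(i)}},
\end{equation}
with bounded coefficients. The polynomial $Q_i$ is the same for both successors.

We use (\ref{Q}) twice. First, by Cauchy's estimates the Taylor coefficients
$b_{ij}$ of $b_i$ agree for $j\le2$ with those of $Q_i$ up to $o(1)$, and $b_i'''$
is bounded near $0$. Second, let $\tau_i^*\in K_i$ be a point which follows the
successor different from $a_{i+1}$. By (\ref{w}), (\ref{Gamma}) and (\ref{Q}),
\begin{equation}\label{star}
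c\le|\tau_i^*|\le C,\qquad\sigma_i(\tau_i^*)=Q_i(\tau_i^*)+o(1).
\end{equation}

{\bf 4)} {\em The contradiction.}
As $K_0$ has no isolated points, $T_y{\cal C}$ corresponds to $L_0$ for all
$y\in K_0$ near $z$. So the hyperplane in property 2 is the kernel of the form
$\vartheta\cdot(\delta x+\Gamma\,\delta\tilde p)$. Comparing the values of this
form on $(0,\vartheta)$ and $(\vartheta,0)$ shows that $\sigma_0$ extends
smoothly near $0$. By (\ref{fe}) all $\sigma_i$ then have expansions
\[\sigma_i(\tau)=c_{i0}+c_{i1}\tau+c_{i2}\tau^2+R_i(\tau),\qquad
\rho_i:=\sup_{\tau\in K_i\setminus\{0\}}\frac{|R_i(\tau)|}{|\tau|^3}<\infty .\]
These are unique, hence periodic in $i$, and
\begin{equation}\label{rec}
c_{ij}=b_{ij}+\beta_i^2\alpha_i^{-j}\,c_{i+1,j}\qquad(j=0,1,2).
\end{equation}
For $j=0,1$ the factor $\beta_i^2\alpha_i^{-j}$ is $\cO(\vep)$, so by periodicity
$c_{ij}=Q_{ij}+o(1)$. For the remainders (\ref{fe}) gives
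\[\rho_{i+1}\le\beta_i^{-2}|\alpha_i|^3(\rho_i+C)\le C\vep(\rho_i+C),\]
so by periodicity $\rho_i=\cO(\vep)$. Now (\ref{star}) forces
\[c_{i2}=-\frac1{2Z^{(i)}}+o(1)=b_{i2}+o(1)\qquad\mbox{for all }i.\]
As $|\beta_i/\alpha_i|\ge c$, equation (\ref{rec}) with $j=2$ then gives
$c_{i+1,2}=o(1)$. This contradicts the last display for the index $i+1$. The
error terms do not depend on the periodic orbit, and so neither does the bound
on $\vep$. \qed

We will use the following observation. For independent linear forms $\xi,\eta$,
for $c\ne0$ and $0<j<m$, the map $(c,\xi,\eta)\mapsto c\,\xi^j\eta^{m-j}$ is an
immersion once the scales of $\xi$ and $\eta$ are fixed. Indeed
$\delta c/c+j\,\delta\xi/\xi+(m-j)\,\delta\eta/\eta=0$ forces
$\delta\xi\in\bR\xi$ and $\delta\eta\in\bR\eta$. The same applies to $c\,\xi^m$.
Hence for $1\le j\le m$
\begin{equation}\label{root}
\ker\xi\mbox{ is locally a smooth function of the coefficients of }
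c\,\xi^j\eta^{m-j}.
\end{equation}

\begin{proposition}\label{prop:flat}
Let $\vep$ be small. Let $G$ be a smooth function near $\Lambda$ which vanishes
on $\Lambda$ and satisfies $G\circ\cP=gG$ with $g$ smooth and nowhere zero. Then
$G$ is flat at every point of $\Lambda$.
\end{proposition}

\pf Otherwise let $m\ge1$ be the least order of vanishing of $G$ on $\Lambda$.
For $y\in\Lambda$ let $G_y$ be the term of degree $m$ in the Taylor series at $y$,
and put $N_y:=\{v\mid\pa_vG_y=0\}$. This is the common kernel of the
differentials of the functions $\pa^\alpha G$ with $|\alpha|=m-1$. These
functions vanish on $\Lambda$, and $\Lambda$ accumulates at $y$ within both local
invariant manifolds. So
\[L_y^u:=N_y\cap E_y^u\ne0,\qquad L_y^s:=N_y\cap E_y^s\ne0 .\]

The subset of $\Lambda$ where $\dim N_y$ is minimal is open, and there $N_y$ is
continuous and $G_y\ne0$. At a periodic point $y$ of this subset, $G_y$ is an
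eigenvector for the action of the linearized period map. Hence $N_y$ is
invariant, and $N_y=L_y^u\oplus L_y^s$. The quotients $E_y^u/L_y^u$ and
$E_y^s/L_y^s$ have dimension at most one, and their multipliers have different
moduli. So $G_y$ is a monomial:
\begin{equation}\label{mono}
G_y=c_y\,\xi_y^j\eta_y^{m-j},\qquad
\ker\xi_y=L_y^u\oplus E_y^s,\quad\ker\eta_y=E_y^u\oplus L_y^s,
\end{equation}
where a form with exponent zero is omitted.

Fix such a periodic point $z$. By time reversal we may assume $j\ge1$ at $z$. By
continuity and density of the periodic points, (\ref{mono}) holds with the same
$j$ for all $y\in\Lambda$ near $z$. As $E_z^u\not\subset N_z$, one of the functions
$\pa^\alpha G$ above has non-zero differential on $W_0$ at $z$. Its zero set is a
smooth curve ${\cal C}$ containing $K_0$ near $z$. For $y\in K_0$ the line
$T_y{\cal C}$ is a limit of secants of $K_0$, so it equals $L_y^u$. By
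(\ref{root}) the hyperplanes $\ker\xi_y$ extend smoothly. This contradicts
Prop.~\ref{prop:key}. \qed

\begin{theorem}\label{thm:non}
Let the centres not all lie on one line, the $Z_k\ne0$ being arbitrary. There is
$E'$ such that for all $E>E'$:
\begin{enumerate}
\item every $C^\infty$ integral on $\hS$ is, up to an additive constant, flat on
$\Lambda$;
\item every integral on $\hS$ which is meromorphic or of a quasianalytic class
is constant.
\end{enumerate}
\end{theorem}

\pf A smooth integral $F$ is constant on $\Lambda$, since $\Lambda$ has a dense
orbit. By Prop.~\ref{prop:flat}, $F-F(\Lambda)$ is flat on $\Lambda$ within the
Poincar\'e surfaces, and by flow invariance also within $\hS$. This proves the
first assertion and the quasianalytic case of the second.

Let $F$ be meromorphic. As $\Lambda$ is totally disconnected, we can write
$F=F_1/F_2$ on a neighbourhood of $\Lambda$ in $\bigcup_a\cH_a$, with analytic
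$F_1,F_2$ whose germs are coprime at every point. Then $F\circ\cP=F$ implies
$F_i\circ\cP=gF_i$ with a common nowhere vanishing analytic $g$. Some non-trivial
linear combination $G$ of $F_1$ and $F_2$ vanishes at a point with dense orbit,
hence on $\Lambda$. By Prop.~\ref{prop:flat} it vanishes near $\Lambda$, so $F$ is
constant. \qed

Thms.~\ref{thm:ex} and \ref{thm:non} together give the following dichotomy.

\begin{corollary}
Let $n\ge3$, let no three centres be collinear, and let $E$ be large. The
following are equivalent:
\begin{enumerate}
\item $\Sigma_E$ carries a non-constant integral of class $C^M$;
\item the flow on $\Sigma_E$ is integrable in the class $C^M$;
\item $\sum_kM_{k-1}/(kM_k)<\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:rep}
The threshold $E'$ cannot be replaced by $0$. If all $Z_k<0$ and $E>0$ is small,
then $\Sigma_E$ lies over a region far from the centres, where (\ref{vir}) is at
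least $E/2$. Every orbit crosses $\{q\cdot p=0\}$ exactly once, transversally.
The coordinates of the crossing point are non-constant analytic integrals.
\end{remark}

\section{Coplanar Attracting Centres}

For coplanar attracting centres the obstruction can be continued analytically
in the energy.

\begin{theorem}\label{thm:plane}
Let all $Z_k>0$, and let the affine span of the centres be a plane. Then for all
$E\ge0$ outside a finite set, every integral on $\hS$ which is meromorphic or
of a quasianalytic class is constant.
\end{theorem}

\pf The reflection in the plane of the centres commutes with the flow. Its
fixed set $\Sigma_E^0\subset\Sigma_E$ is the energy surface of the planar
problem. The $(-1)$--eigenspaces of the reflection form an invariant symplectic
plane bundle $\cN$ over $\Sigma_E^0$. The construction of Sect.~\ref{sec:map}
respects the reflection, so $\Lambda\subset\Sigma_E^0$. Fix a large energy $E_*$.
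By Thm.~\ref{thm:non} we need only consider $E\in[0,E_*]$.

{\bf 1)} {\em Continuation of planar orbits.}
We recall the geometry of \cite{Bo1,KK}. Identify the plane with $\bC$. The
Jacobi metric $(E-V)|dq|^2$ lifts to an analytic metric on the double cover
branched at the centres. In a local holomorphic coordinate $u$ it equals
$\sum_{k=0}^n|f_k|^2|du|^2$, with the holomorphic functions
\[f_0=\sqrt E\,q'(u),\qquad f_k=\sqrt{Z_k}\,q'(u)(q-s_k)^{-1/2}.\]
The map $[f_0:\ldots:f_n]$ is an immersion. Indeed $(f_1/f_2)^2$ is a M\"obius
function of $q$, and over $s_k$ the quotient $f_l/f_k$ is a local coordinate for
$l\ne0,k$. So $\log\sum|f_k|^2$ is strictly subharmonic, and the curvature is
negative for all $E\ge0$.

By (\ref{vir}), the bounded planar orbits are those which stay in a fixed disc,
and they do not reach its boundary. So for every $E\ge0$ they form a compact
hyperbolic set, isolated by this disc. By structural stability of such sets
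(\cite{KH}, Ch.~18), periodic and homoclinic orbits at $E_*$ continue over all of
$[0,E_*]$. They remain hyperbolic, respectively transversal, within
$\Sigma_E^0$, and hence depend analytically on $E$, also at $E=0$.

Let $z$ be a point on the continuation of the orbit $(1,2),(2,1),\ldots$ in
$\Lambda$. We use a symmetric Poincar\'e surface through $z$. Going round twice
if necessary, we may assume that the planar multiplier is $\lambda>1$. Let $t$ be
a linearizing parameter on the planar unstable curve of $z$. Let
$C(t)\in SL(2,\bR)$ be the action of the return map on $\cN$ along this curve, and
let $A:=C(0)$ have eigenvalues $\mu^{\pm1}$, $|\mu|\ge1$.

At $E_*$ the numbers $\lambda$ and $|\mu|$ are large and of the same order. By
analyticity, the conditions
\[\tr A\in\{0,\pm2\}\qquad\mbox{or}\qquad
\mu^2=\lambda^j\ \mbox{ for some integer }j\ge1,\ j\ne2\]
therefore hold for only finitely many $E\in[0,E_*]$. (Only finitely many $j$ can
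occur on this compact interval.) We discard these energies. Until Step 5 we
assume $\mu^2\not\equiv\lambda^2$, and we also discard the finitely many energies
with $\mu^2=\lambda^2$. Changing $E_*$ slightly, we may assume that it is not one
of them.

{\bf 2)} {\em An obstruction function.}
The equation
\[Y(\lambda t)A=C(t)Y(t),\qquad Y(0)={\rm Id},\]
has a unique analytic solution, which is meromorphic in $E$. Indeed its Taylor
coefficients are found by inverting $Y_j\mapsto\lambda^jY_jA-AY_j$, and beyond a
fixed order the remainder is found by contraction. Then $A^u:=YAY^{-1}$ extends
to an invariant field of automorphisms of $\cN$ along the planar unstable
manifold. In the same way we get $A^s$ along the stable one. For a planar point
$y$ homoclinic to $z$, the function
\[\Delta_y(E):=\det\big(A^u(y)A^s(y)-A^s(y)A^u(y)\big)\]
is meromorphic near $[0,E_*]$. It vanishes exactly when $A^u(y)$ and $A^s(y)$
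have a common complex eigenline.

We claim that $\Delta_y(E_*)\ne0$ for some $y\in\Lambda$. Over $\Lambda$ we have
$\cN=\ell^u\oplus\ell^s$ with $\ell^{u,s}:=\cN\cap E^{u,s}$. The expanding
eigenline of $A^u$ is $\ell^u$. Its contracting eigenline is analytic in $t$. So
by Prop.~\ref{prop:key}, applied to the planar unstable curve, it differs from
$\ell^s$ at some point of $K_0$. The angle between the two lines is then bounded
below on an open subset of $K_0$. Likewise the expanding eigenline of $A^s$ stays
away from $\ell^u$ on an open subset of the stable Cantor set of $z$.

By concatenating symbol sequences we find homoclinic orbits which visit the
first open set and, arbitrarily much later, the second. Halfway between the
visits, both eigenlines of $A^u$ are close to $\ell^u$, and both eigenlines of
$A^s$ are close to $\ell^s$. This proves the claim. We fix such a $y$ and discard
the finitely many zeros of $\Delta_y$.

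{\bf 3)} {\em The leading Taylor term of an integral.}
Suppose that at a remaining energy there is a non-constant integral as in the
theorem. By the Birkhoff--Smale theorem, $z$ and $y$ lie in a transitive planar
horseshoe $\Lambda'$, which can be taken arbitrarily close to the closure of the
orbit of $y$. As in the proof of Thm.~\ref{thm:non} we get a smooth function $G$
near $\Lambda'$, in the four-dimensional Poincar\'e surfaces, which vanishes on
$\Lambda'$ and is invariant up to a nowhere vanishing factor. It is not flat at
$z$.

Let $m$ be the least integer for which the restriction of $D^mG$ to the planar
unstable curve is not flat at $t=0$. Then $G$ vanishes to order exactly $m$ at
every homoclinic point of $\Lambda'$. The order is at most $m$ because
$D^mG\ne0$ for small $t\ne0$. If it were $k<m$, invariance would give
$|D^kG|\ge c^j$ at the backward iterates $t=t_0\lambda^{-j}$, contradicting the
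flatness of $D^kG$.

Homoclinic points are dense, so the order is at least $m$ on all of $\Lambda'$.
As in Prop.~\ref{prop:flat}, the Taylor term $G_{y'}$ of degree $m$ at
$y'\in\Lambda'$ is constant along the planar stable and unstable directions. So
it is a binary form on $\cN_{y'}$. Its roots are complex lines, and they are
transported by the flow. By the choice of $m$:
\begin{quote}
$(*)$ Along the backward orbit of $y$, this form divided by a suitable power of
$t$ extends smoothly to $t=0$, with a non-zero value there.
\end{quote}
The same holds along the forward orbit, since the integer defined by the stable
curve is also the order of $G$ at $y$.

{\bf 4)} {\em The contradiction.}
Let $|\tr A|<2$. In the frame $Y$, the roots along the backward orbit of $y$ form
a sequence $A^{-j}{\cal R}$, which converges by $(*)$. As $A$ is conjugate to a
rotation, ${\cal R}$ is $A$--invariant. So the roots of $G_y$ are permuted by
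$A^u(y)$, and likewise by $A^s(y)$. These elliptic elements of $SL(2,\bR)$ do not
commute, so their group commutator is hyperbolic. The roots therefore lie among
its two real eigenlines. Then $A^u(y)^2$ fixes a real line, which is impossible
for $0<|\tr A|<2$.

Let $|\tr A|>2$. Denote by $\ell^u(y)$ and $\ell^s(y)$ the lines in $\cN_y$ which
decay in backward and forward time. They are eigenlines of $A^u(y)$ and $A^s(y)$,
so they are distinct. Hence $\cN$ is hyperbolic over the closure of the orbit of
$y$, and so over $\Lambda'$ if this set is chosen close enough. At periodic
points a non-zero $G_{y'}$ has no roots other than $\ell^u$ and $\ell^s$. By
continuity the same holds at $y$. By time reversal we may assume that
$\ell^s(y)$ is a root. Along the backward orbit $\ell^u$ and $\ell^s$ converge to
the two eigenlines of $A$. So $(*)$ and (\ref{root}) show:
\begin{quote}
$(**)$ Along the backward orbit of $y$, the line $\ell^s$ is the restriction of
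a function of $t$ which is smooth at $t=0$.
\end{quote}
In the frame $Y$ and an eigenbasis of $A$, the slope of $\ell^s$ at
$t=t_0\lambda^{-j}$ is $\kappa\mu^{-2j}$. Here $\kappa\ne0$, since $\ell^s(y)$ is
not an eigenline of $A^u(y)$. A smooth function takes these values only if
$\mu^2$ is a positive integer power of $\lambda$, and we have excluded this.

{\bf 5)} {\em The case $\mu^2\equiv\lambda^2$.}
Now $A$ is hyperbolic for all $E$. Take any homoclinic point $y\in\Lambda$. The
lines $\ell^u(y)$ and $\ell^s(y)$ are analytic in $E$ and distinct at $E_*$. We
discard the finitely many energies where they coincide. Step 3 and the
derivation of $(**)$ then remain valid. So an integral gives, up to time
reversal, an invariant formal power series of lines through $\ell^s(z)$.

In the invariance equation for its slope, the coefficient of $t$ is uniquely
determined, because $\lambda\ne\mu^2$. The coefficient of $t^2$ drops out, and
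what remains at this order is a solvability condition which is analytic in $E$.
At $E_*$ the action on the lines of $\cN$ transversal to $\ell^u$ is given by
(\ref{fe}). So there the condition says that (\ref{rec}) has a periodic solution
for $j=2$. It has none: the positive factors $(\beta_i/\alpha_i)^2$ have product
$\lambda^2/\mu^2=1$, and all $b_{i2}=-1/(2Z^{(i)})+o(1)$ are negative. Hence the
condition holds for only finitely many $E\in[0,E_*]$. \qed

\section{Failure of Smooth Integrability below the Threshold}

In the plane, attracting centres give a smoothly integrable flow for all
$E>0$ \cite{KT}. In space this is false.

\begin{theorem}\label{thm:low}
For every $E>0$ there are eleven attracting centres, no four of them in a plane,
for which the flow on $\Sigma_E$ is not $C^\infty$--integrable.
\end{theorem}

We first create KAM tori by the alternating gradient focusing used in particle
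accelerators \cite{CS}. Then we destroy the nearby periodic tori by Poincar\'e's
argument together with analyticity in a parameter, as in \cite{AMS}.

\medskip
\pf Multiplying $E$ and all $Z_k$ by the same positive factor does not change
the trajectories. So it suffices to treat one large value of $E$, which we fix.

{\bf 1)} {\em An elliptic orbit.}
Start with two centres of strength one at $(0,0,\pm1)$, and the periodic
collision orbit $\gamma$ between them. Prop.~\ref{prop:gen} applies to the
reflection at either centre, since its proof uses only the segment joining
them. The linearized map from the plane $q_3=0$ back to itself acts on
$(x_1,p_1)$ and on $(x_2,p_2)$ by the same matrix $B$. With
$T_k:=\left(\begin{smallmatrix}1&0\\k&1\end{smallmatrix}\right)$ and the (scalar)
second derivatives $S_{ij}$ of (\ref{gen}) at $0$, we have
\[\tr(T_{-c}B)=\frac{c-S_{11}-S_{22}}{S_{12}},\qquad
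S_{11}+S_{22}=2+\cO(\vep),\quad0\ne S_{12}=\cO(\vep).\]
So there are $c_1,c_2>0$ such that $(T_{-c_1}B)^2\oplus(T_{-c_2}B)^2$ is elliptic
and has no resonance of order at most four.

A {\em lens of order $j\in\{2,4\}$} consists of $j$ centres of strength
$\kappa\rho^j>0$, equally spaced on a horizontal circle of radius $\rho$ around
the axis and lying in the planes $x_1x_2=0$. Lenses preserve the reflection
symmetries in these planes, so $\gamma$ remains an orbit. Put $\zeta=x_1+ix_2$.
The potential of a lens through $\zeta=\rho$, integrated along vertical lines, is
up to an additive constant
\[2\kappa\rho^j\log|\zeta^j-\rho^j|={\rm const}-2\kappa\,{\rm Re}\,\zeta^j
+\cO(|\zeta|^{2j}).\]
Consider the Taylor coefficients of the potential in $(x_1,x_2)$ as functions of
$q_3$, and let $\rho\to0$. By scaling, those of order less than $j$ tend to zero
uniformly. Those of order $j$ are bounded in $L^1$ and concentrate at the lens.
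So on $(j-1)$--jets the passage through the lens converges to an instantaneous
kick, whose potential is a fixed non-zero multiple of $\kappa\,{\rm Re}\,\zeta^j$.

For $j=2$ this kick is $T_k\oplus T_{-k}$. Any $k\ne0$ occurs, since turning the
lens by $\pi/2$ changes the sign. Put $c:=(c_1+c_2)/2$ and $k':=(c_2-c_1)/2$.
Near $q_3=0$ we place two lenses with parameters $k$ and $k'-k$, separated by the
time of flight $\ell=c/k^2$. We have
\[T_{-k}\begin{pmatrix}1&\ell\\0&1\end{pmatrix}T_k
=\begin{pmatrix}1+k\ell&\ell\\-k^2\ell&1-k\ell\end{pmatrix}\to T_{-c}
\qquad(|k|\to\infty).\]
The true flight matrix differs from the free one by $\cO(\ell)$ in the lower left
entry and by $\cO(\ell^2)$ elsewhere, which does not affect the limit. So in both
directions of passage the pair acts in the limit as $T_{-c_1}\oplus T_{-c_2}$.
For suitable large $k$ and small $\rho$, the orbit $\gamma$ is thus elliptic
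without resonances of order at most four.

{\bf 2)} {\em Twist.}
Add a lens of order four at $q_3=\frac12$. In linear action-angle variables the
position there is $x_j=\sqrt{2\beta_jI_j}\cos\phi_j$. By reversibility the
constants $\beta_j>0$ are the same for both passages. In the limit $\rho\to0$ the
lens leaves the linear part unchanged. To the quadratic term of the Birkhoff
normal form it adds a fixed non-zero multiple of $\kappa$ times the average of
${\rm Re}\,\zeta^4$. This average is
\[\tfrac32\big(\beta_1^2I_1^2-4\beta_1\beta_2I_1I_2+\beta_2^2I_2^2\big),\]
a nondegenerate quadratic form. So for large $\kappa$ and then small $\rho$, the
twist of $\gamma$ is nondegenerate. The regularized return map depends
analytically on the centres, and our conditions are open. We may therefore move
the ten centres so that no four lie in a plane.

{\bf 3)} {\em KAM tori.}
Add an eleventh centre of strength $\tau$ at a point $s$ in a small ball
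${\cal B}$ away from $\gamma$, and let $\cP$ now be the return map near $\gamma$.
We use the KAM theorem with parameters \cite{Mo1,Po,BHS} in the following form.
There are $\tau_0>0$ and a compact set $\Omega\subset\bR^2$ of Diophantine
frequencies, of positive measure, such that for $|\tau|\le\tau_0$ and
$s\in\overline{\cal B}$ there is a bi-Lipschitz embedding of $\bT^2\times\Omega$
into the Poincar\'e surface which conjugates $\cP$ to
$(\phi,\omega)\mapsto(\phi+\omega,\omega)$. Here $\bT^2=\bR^2/\bZ^2$. For fixed
$\omega$ the embedding is analytic in $(\phi,\tau,s)$, and its image
${\cal T}_\omega$ is a Lagrangian torus with nondegenerate twist.

Fix $\omega$. In Birkhoff coordinates around ${\cal T}_\omega$, which are analytic
in the parameters,
\[\cP(\phi,I)=\big(\phi+\omega+AI+\cO(|I|^2),\ I+\cO(|I|^3)\big),\qquad\det A\ne0 .\]
For a large integer $N$ put $\tilde I=NI$. On a fixed large ball in $\tilde I$
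the errors per step are $\cO(N^{-2})$ in $C^1$, so
\[\cP^N(\phi,\tilde I)=(\phi+N\omega+A\tilde I,\ \tilde I)+\cO(1/N)
\qquad\mbox{in }C^1 .\]
Let $k_N\in\bZ^2$ be nearest to $N\omega$. In this ball there is exactly one
$\tilde I=\tilde I_N(\phi,\tau,s)$ for which the angular component of $\cP^N$ is
$\phi+k_N$. It is analytic, and so is the corresponding displacement
$D_N(\phi,\tau,s)$ of $\tilde I$.

Suppose that two commuting smooth integrals are independent at a point of
${\cal T}_\omega$. As the rotation is minimal, they are constant and independent
on the whole torus. By the Liouville--Arnold theorem, a neighbourhood is foliated
by invariant tori on which $\cP$ acts by translations. The frequency map has
derivative $A$ at ${\cal T}_\omega$, since both describe the linear growth of
$D\cP^N$. So for large $N$ one of these tori has frequency $k_N/N$, and it lies at
distance $\cO(1/N)$. It must be the graph of $\tilde I_N$. Therefore
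\begin{equation}\label{DN}
D_N(\cdot,\tau,s)\equiv0\qquad\mbox{for all large }N.
\end{equation}

{\bf 4)} {\em Almost no parameter satisfies (\ref{DN}).}
Otherwise, by analyticity, some $D_N$ vanishes for all $\phi,\tau,s$. We then have
a family of periodic orbits $\gamma_\phi$ of energy $E$, $\phi\in\bT^2$, analytic
in $(\tau,s)$. Their action $\oint p\cdot dq$ does not depend on $\phi$. Neither
does its $\tau$--derivative at $\tau=0$, which is
\[\oint_{\gamma_\phi}\frac{dt}{|q(t)-s|}\qquad(s\in{\cal B}).\]
For $\tau=0$ the orbits do not depend on $s$. So the time measures of any two of
them have the same Newtonian potential on ${\cal B}$, and by analyticity on the
connected complement of the two curves. The measures are therefore equal, and
all $\gamma_\phi$ trace the same curve in $\bR^3$. This is absurd. That curve
crosses the plane of the Poincar\'e surface in finitely many points, whereas a
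torus in $(x,p)$--space projects onto infinitely many points $x$.

By Fubini's theorem we can choose $\tau>0$, and $s$ in general position, such that
(\ref{DN}) fails for almost every $\omega\in\Omega$. The corresponding tori fill
a set of positive measure, on which any two commuting smooth integrals are
dependent. \qed

\end{document}
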